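# Motivic cell structures from Tate motives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a compact motivic spectrum over an arbitrary field is cellular if and only if its motive is mixed Tate. No prime is inverted. It follows that smooth linear varieties, and Thom spaces over stably cellular smooth schemes, are stably cellular, and that the Künneth theorem of Dugger and Isaksen needs no orientation. We also determine when a compact cellular spectrum is a finite cell complex.

## 1 Introduction

Dugger and Isaksen [DI] call a motivic spectrum over a field $k$ *cellular* if it lies in the localizing subcategory generated by the spheres $S^{p,q}$. A scheme $X$ is *stably cellular* if $\Sigma^\infty X_+$ is cellular. Every cellular spectrum $E$ has *Tate motive*, by which we mean that $H\mathbb Z\wedge E$ lies in the localizing subcategory of $H\mathbb Z$-modules generated by the $\Sigma^{p,q}H\mathbb Z$. This second condition is much easier to check, because motives have Thom isomorphisms.

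This paper is about the converse. Our results are these:

1. Over any field, a compact spectrum is cellular if and only if it has Tate motive. The same holds for spectra of finite type. Over fields of finite 2-dimension, such as $\mathbb R$, $\mathbb C$ and all finitely generated fields, it holds for every effective spectrum that is bounded below. See Theorem 3.4.
2. A Thom space over a smooth scheme is stably cellular if and only if the scheme is, and every smooth linear variety is stably cellular. This settles the problems raised in [DI, Remark 3.12] and, for smooth varieties, in [DI, §1.1].
3. For a compact spectrum $A$ with Tate motive, there is a Künneth spectral sequence converging to $R^{*,*}(A\wedge B)$ for every ring spectrum $R$ and every $B$. For dualizable $A$ the hypothesis is also necessary. See Theorem 5.1.
4. A compact cellular spectrum is a finite cell complex if and only if an obstruction in the Picard group of the Witt ring $W(k)$ vanishes. Every element of this group occurs. See Theorem 5.4.

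### 1.1 Earlier work

Cellularity has mostly been proved one family at a time. Dugger and Isaksen treated toric varieties, Grassmannians, split quadrics of even dimension, $KGL$ and $MGL$. Wendt [We] and Voelkel [Vo] added split reductive groups and spherical varieties, and Hermitian $K$-theory is treated in [RSØ1]. Voelkel notes that Thom spaces are the obstacle to handling all linear varieties. The spectrum $H\mathbb Z$ is cellular by the Hopkins–Morel theorem, proved in [Ho] away from the characteristic and in [BHop] in general. We do not use this. On the side of motives, Totaro [To] characterized mixed Tate motives by a Künneth property.

The closest precedent for our method is Bachmann's theorem [B1] that, over perfect fields of finite 2-cohomological dimension, the motive detects the connectivity of a compact spectrum. It builds on work of Levine [Le], and Bondarko [Bo2] extended it to all perfect fields that are not formally real. We use a statement of this kind to lift cells from a motive to a spectrum.

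Two things have to be added. Over formally real fields the motive does not detect connectivity, and we show that what it misses can still be removed by attaching cells. Also, the arguments of [B1] require a perfect field. Section 7 proves the necessary vanishing theorem without that assumption.

### 1.2 Limits of the results

Section 6 shows that none of the three hypotheses in the last assertion of (1) can be dropped. It also shows that (1) has no unstable analogue: the two-dimensional torus is not unstably cellular, as was suspected in [DI, Example 3.5].

We do not know whether the obstruction in (4) can be nonzero for a smooth scheme. This question arises only over certain formally real fields. We do not treat singular linear varieties, or base schemes other than fields.

### 1.3 Background

We work in the stable $\infty$-category $SH(k)$, with sphere spectrum $S$, and write $X_+$ for $\Sigma^\infty X_+$. Schemes are separated and of finite type over $k$, or are localizations of such. A *function field* is that of a smooth connected $k$-scheme. A field is *non-real* if $-1$ is a sum of squares in it.

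A spectrum is *effective* if it lies in the localizing subcategory generated by the $X_+$ with $X$ smooth. The *finite cell complexes* form the triangulated subcategory generated by the spheres. Their retracts are exactly the compact cellular spectra (see the proof of [DI, Proposition 9.4]).

## 2 Connective objects

### 2.1 Homotopy modules

Write $E\ge n$ if $E$ lies in the subcategory generated under colimits and extensions by the $\Sigma^{p,q}X_+$ with $X$ smooth and $p-q\ge n$. This defines Morel's homotopy $t$-structure, which is non-degenerate. See [M1], and [Ho, §2.1] for arbitrary fields. Objects of the heart are called *homotopy modules*, and $\underline\pi_iE$ denotes the $i$th homotopy object of $E$.

A homotopy module $F$ determines Nisnevich sheaves $F_n$ with
$$[U_+,\Sigma^{n+j,n}F]=H^j(U,F_n).$$
For a function field $K$, the groups $F_n(K)$ form a graded module over the Milnor–Witt ring $K^{MW}_*(K)$. The functors $F\mapsto F_n(K)$ are exact, preserve sums, and together detect zero objects. We have $(\underline\pi_iE)_n(k)=\pi_{i-n,-n}E$. In particular an element of $F_n(k)$ is a map $S^{-n,-n}\to F$, so we may speak of the submodule that a set of such elements generates.

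We use the symbols $[a]$ of degree $1$, the Hopf element $\eta$ of degree $-1$, and the elements $\rho=[-1]$ and $h=2+\eta\rho$. Recall that $\eta h=0$.

By Morel's theorems, $\underline\pi_0S=\underline K^{MW}_*$, while $H\mathbb Z\ge0$ and $\underline\pi_0H\mathbb Z=\underline K^{MW}_*/\eta=\underline K^M_*$. These facts pass to any $k$ by base change from the prime field. Consequently, if $E\ge0$ and $F=\underline\pi_0E$, then $H\mathbb Z\wedge E\ge 0$ and
$$\underline\pi_0(H\mathbb Z\wedge E)=F/\eta F.\tag{2.2}$$
This is the motivic Hurewicz theorem of [B1].

We also need Bachmann's theorem [B2] that $SH(k)[\rho^{-1}]$ is equivalent, as a symmetric monoidal category, to sheaves of spectra on the space of orderings of $k$. That space is profinite, so global sections detect zero objects. Hence a $\rho$-periodic spectrum with $\pi_{*,*}=0$ is zero. If $k$ is non-real, every $\rho$-periodic spectrum is zero.

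**Definition 2.3** A spectrum $E$ has *finite type* if for every $n$ there is a map $E'\to E$ from a compact spectrum whose cofiber is $\ge n$.

Such a spectrum is bounded below. A map from a finite wedge of spheres to $E$ lifts to $E'$ when $n$ is large, so its cofiber again has finite type. If $E\ge0$ and $n=2$, then $E'\ge0$ and $\underline\pi_0E'=\underline\pi_0E$. By compactness of $E'$, the module $\underline\pi_0E$ is then *finitely generated*: it is not a filtered union of proper submodules.

**Definition 2.4** The *2-dimension* $c(k)$ is $\operatorname{cd}_2k(\sqrt{-1})$ if $\operatorname{char}k\ne2$, and $\log_2[k:k^2]$ if $\operatorname{char}k=2$.

For a finitely generated extension $K/k$ one has $c(K)\le c(k)+\operatorname{trdeg}_kK$. Thus finitely generated fields have finite 2-dimension.

**Definition 2.5** A homotopy module is *generated in degree zero* if it has no nonzero quotient $Q$ with $Q_0=0$.

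This property passes to quotients.

**Lemma 2.6** *If $E\ge0$ is effective, then $\underline\pi_0E$ is generated in degree zero.*

**Proof** If $Q_0=0$, then $[\Sigma^{p,0}X_+,Q]=0$ for all $p$ and all smooth $X$. Hence $\operatorname{Hom}(\underline\pi_0E,Q)=[E,Q]=0$. ∎

The next lemma is standard; compare [RSØ2, §3.2].

**Lemma 2.7** *Let $R$ be $S$ or $H\mathbb Z$, and let $T$ be a cellular $R$-module with $\pi_{p,q}T=0$ for $p-q<n$. Then $T\ge n$.*

**Proof** Carry out the cellular approximation of [DI, Proposition 7.3 and §7.9], attaching cells only for nonzero classes. Inductively each stage is $\ge n$. Its groups $\pi_{p,q}$ therefore vanish for $p-q<n$, and only cells $\Sigma^{p,q}R$ with $p-q\ge n$ are needed at the next stage. The colimit is $\ge n$, and it is equivalent to $T$ because $T$ is cellular. ∎

**Lemma 2.8** *Suppose that $E\ge0$ has Tate motive, and put $F=\underline\pi_0E$. Then $F/\eta F$ is generated by the image of $F_*(k)$.*

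**Proof** Let $E'$ be the cofiber of the wedge of all maps $S^{q,q}\to E$, and put $F'=\underline\pi_0E'$. Then $F'_*(k)=0$. By (2.2), the cellular module $H\mathbb Z\wedge E'$ has $\pi_{p,q}=0$ for $p-q\le0$. It is $\ge1$ by Lemma 2.7, so $F'/\eta F'=0$. ∎

## 3 The motive detects cellularity

To pass from $F/\eta F$ to $F$ we need a form of Nakayama's lemma. It rests on Theorem 7.1, which says the following. If $c(k)<\infty$, and $F$ is generated in degree zero and killed by $2$ and $\rho$, then $F_n(K)=0$ for $n>c(k)+\operatorname{trdeg}_kK$.

**Proposition 3.1** *Suppose that $c(k)<\infty$. Let $E\ge0$ be effective, and assume that $F=\underline\pi_0E$ satisfies $F=\eta F$. Then $F$ is generated by $F_0(k)$. If $k$ is non-real, then $F=0$.*

**Proof** Since $\eta h=0$, we have $hF=0$. So the kernel and cokernel of $\rho$ on $F$ are both killed by $2$ and $\rho$. Let $C$ be the cofiber of $\rho\colon E\to\Sigma^{1,1}E$. It is effective and $\ge0$, and $\underline\pi_0C$ is the cokernel of $\rho$.

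By Lemma 2.6 and Theorem 7.1, this cokernel vanishes on each function field in large degrees. Since $\eta$ acts surjectively on it and lowers degree, the cokernel is zero. Thus $\rho$ is surjective on $F$, and $C\ge1$.

The kernel of $\rho$ is a quotient of $\underline\pi_1C$, and Lemma 2.6 now applies to $\Sigma^{-1}C$. A second use of Theorem 7.1 shows that, for each $K$, the map $\rho\colon F_n(K)\to F_{n+1}(K)$ is injective for large $n$.

Suppose now that $F[\rho^{-1}]=0$. Injectivity gives $F_n(K)=0$ for large $n$, and surjectivity of $\eta$ gives $F=0$. This proves the assertion for non-real fields.

In general, replace $E$ by the cofiber of the wedge of all maps $S\to E$. The hypotheses still hold, now $F_0(k)=0$, and we must show that $F=0$. As $\rho$ is surjective, $F_n(k)=0$ for all $n\ge0$. Thus $\pi_{*,*}F[\rho^{-1}]=0$. By §2.1 we get $F[\rho^{-1}]=0$, and so $F=0$. ∎

The passage to arbitrary fields uses Bondarko's continuity argument [Bo2].

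**Proposition 3.2** *Let $k$ be any field. Let $E\ge0$ have finite type, and assume that $F=\underline\pi_0E$ satisfies $F=\eta F$. Then $F$ is generated by $F_*(k)$. If $k$ is non-real, then $F=0$.*

**Proof** We may assume that $E$ is compact. The hypotheses say that $E\ge0$ and that the cofiber $E/\eta$ is $\ge1$.

A compact spectrum that is $\ge n$ is a retract of a finite iterated extension of objects $\Sigma^{p,q}X_+$ with $p-q\ge n$. Indeed, consider the spectra $Y$ such that every map from a compact spectrum to $Y$ factors through such an extension. They include the generators and are closed under sums, suspensions and extensions, so they include every $Y\ge n$.

Compact spectra and maps between them descend to finitely generated subfields [CD, §4.3]. Hence $E$ is the base change of a compact $E_0$ over a finitely generated field $k_0$, with $E_0\ge0$ and $E_0/\eta\ge1$. If $k$ is non-real, we can take $k_0$ to be non-real. For large $q$ the spectrum $\Sigma^{q,q}E_0$ is effective.

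By Proposition 3.1, some map from a wedge of copies of $S^{-q,-q}$ to $E_0$ has cofiber $\ge1$. In the non-real case $E_0$ is itself $\ge1$. Both conclusions survive base change to $k$. ∎

**Lemma 3.3** *Let $E\ge0$ have Tate motive. In each of the following cases there is a map $P\to E$ with cofiber $\ge1$, where $P$ is a wedge of spheres $S^{q,q}$.*

*(a) $E$ has finite type. Here the wedge can be taken finite.*

*(b) $c(k)<\infty$ and $E$ is effective. Here one can take every $q\ge0$.*

**Proof** Put $F=\underline\pi_0E$. We first find a map $P_1\to E$ of the required form whose image generates $F/\eta F$. In case (a) this follows from Lemma 2.8, since $F$ is finitely generated.

In case (b), let $Q$ be the quotient of $F/\eta F$ by the submodule generated by the $F_n(k)$ with $n\le0$. By Lemma 2.8, $Q$ is a quotient of a sum of modules $\underline K^M_{*-n}$ with $n>0$. These vanish in degree zero, so $Q_0=0$. Then $Q=0$ by Lemma 2.6, as required.

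Let $E_1$ be the cofiber of $P_1\to E$. Then $\eta$ is surjective on $\underline\pi_0E_1$. In case (a), Proposition 3.2 shows that $\underline\pi_0E_1$ is generated by sections over $k$, and finitely many suffice. In case (b), Proposition 3.1 shows that it is generated by sections over $k$ of degree zero. Lift these sections to $F_*(k)$ and add the corresponding spheres to $P_1$. ∎

**Theorem 3.4** *Let $k$ be a field and $E$ a motivic spectrum over $k$. Assume one of the following:*

*(a) $E$ has finite type (for example, $E$ is compact);*

*(b) $c(k)<\infty$, and $E$ is effective and bounded below.*

*Then $E$ is cellular if and only if it has Tate motive. In particular, a smooth scheme over any field is stably cellular if and only if it has Tate motive.*

**Proof** One implication is clear. Suppose that $E$ has Tate motive. After suspending, we may assume that $E\ge0$. The cofiber in Lemma 3.3 has Tate motive and again satisfies (a) or (b). Repeating the construction gives a sequence
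$$E=E^0\to E^1\to E^2\to\cdots$$
in which $E^i\ge i$ and the fiber of each map is a wedge of spheres. The colimit is $\ge i$ for all $i$, and so is zero. Therefore $E$ is the colimit of the fibers of the maps $E\to E^i$, and these are cellular. ∎

**Remark 3.5** In characteristic zero, $H\mathbb Z$-modules form Voevodsky's category $DM(k)$ [RØ]. Over a perfect field of positive characteristic, the theorem also holds with $DM(k)$ in place of $H\mathbb Z$-modules. The motive enters only through (2.2), which is proved for $DM(k)$ in [B1], and through Lemma 2.7, whose proof is unchanged.

Over a non-real field one can also count the cells.

**Corollary 3.6** *Let $k$ be non-real and let $E$ have finite type.*

*(1) If $H\mathbb Z\wedge E\ge n$, then $E\ge n$.*

*(2) If the module $H\mathbb Z\wedge E$ is a finite wedge $\bigvee_j\Sigma^{p_j,q_j}H\mathbb Z$, then $E$ is built from exactly the cells $S^{p_j,q_j}$, attached in order of increasing $p_j-q_j$.*

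**Proof** For (1), apply (2.2) and Proposition 3.2 to the lowest nonzero homotopy module of $E$.

For (2), use induction on the number of summands. If there are none, then $E=0$ by (1). Otherwise choose $j$ with $p_j-q_j$ minimal. By (1) and (2.2), the generator of that summand lifts to a map $S^{p_j,q_j}\to E$. The motive of its cofiber is the wedge of the other summands. ∎

For compact spectra over perfect fields, part (1) is the theorem of Bachmann and Bondarko.

## 4 Thom spaces and linear varieties

**Corollary 4.1** *Let $\xi$ be a virtual vector bundle of rank $r$ on $X$. Assume either that $X$ is a smooth scheme, or that $X$ is any motivic space and $c(k)<\infty$. Then the Thom spectrum $\operatorname{Th}(\xi)$ is cellular if and only if $X$ is stably cellular.*

**Proof** The Thom isomorphism is an equivalence of modules
$$H\mathbb Z\wedge\operatorname{Th}(\xi)\simeq\Sigma^{2r,r}H\mathbb Z\wedge X_+;$$
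see [BH, §16]. If $X$ is a smooth scheme, both $X_+$ and $\operatorname{Th}(\xi)$ are compact. In general, $X_+$ and $\Sigma^{-2r,-r}\operatorname{Th}(\xi)$ are built by colimits from objects $U_+$ with $U$ smooth, so they are effective and $\ge0$. Apply Theorem 3.4. ∎

The universal bundle of rank zero over the prime field gives back the cellularity of $MGL$ [DI, Theorem 6.4]. By homotopy purity, the corollary also shows the following. If $Z\subset X$ is a closed inclusion of smooth schemes and two of $Z$, $X$, $X-Z$ are stably cellular, then all three are.

The *linear varieties* of [DI, §1.1] are generated from the affine spaces by the same two-out-of-three rule, but with singular schemes allowed along the way.

**Corollary 4.2** *Every smooth linear variety, over any field, is stably cellular.*

**Proof** For $p\colon X\to\operatorname{Spec}k$, put $X^c=p_!p^*S$. We use three properties of this construction [Ay, CD]. A closed subscheme $Z\subset X$ gives a cofiber sequence $(X-Z)^c\to X^c\to Z^c$. We have $(\mathbb A^n)^c=S^{-2n,-n}$. Finally, $X^c=\operatorname{Th}(-T_X)$ for smooth $X$.

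The first two show that $X^c$ is cellular for every linear $X$. If $X$ is also smooth, apply Corollary 4.1 to each component. ∎

**Example 4.3** Let $X$ be smooth and proper over a field of characteristic zero. By [To, Theorem 4.1 and §7], $X$ has Tate motive exactly when $CH_*(X)\to CH_*(X_K)$ is onto for all finitely generated $K/k$. This condition on Chow groups is therefore equivalent to stable cellularity.

There are complex Barlow surfaces with motive $\mathbb Z\oplus\mathbb Z(1)[2]^{\oplus9}\oplus\mathbb Z(2)[4]$; see [To, §4]. By Corollary 3.6, the reduced suspension spectrum of such a surface is the cofiber of a map $S^{3,2}\to\bigvee^9S^{2,1}$.

These surfaces are not linear. The class of a linear variety in the Grothendieck ring of varieties is a polynomial in $[\mathbb A^1]$, so a connected smooth projective one is stably rational [LL]. Barlow surfaces are of general type. Thus the converse of Corollary 4.2 is false.

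## 5 Künneth theorems and a finiteness obstruction

Let $R$ be a motivic ring spectrum, and let $\operatorname{Cell}_R$ denote cellular approximation of $R$-modules. By [DI, Proposition 7.10], there is always a strongly convergent spectral sequence from $\operatorname{Tor}^{R^{*,*}}(R^{*,*}A,R^{*,*}B)$ to the homotopy groups of the source of the map
$$\kappa\colon \operatorname{Cell}_R\bigl(F(A,R)\bigr)\wedge_RF(B,R)\to F(A\wedge B,R).$$
Here $F(-,-)$ is the function spectrum. The Künneth theorem is the assertion that $\kappa$ is an isomorphism on $\pi_{*,*}$.

**Theorem 5.1** *Let $A$ be a compact spectrum with Tate motive. For every ring spectrum $R$ and every spectrum $B$, the map $\kappa$ is an equivalence, and there is a strongly convergent spectral sequence*
$$\bigl[\operatorname{Tor}^{R^{*,*}}_a(R^{*,*}A,R^{*,*}B)\bigr]^{(p,q)}\Longrightarrow R^{p-a,q}(A\wedge B).$$
*Conversely, let $A$ be dualizable, with dual $DA$. If $\kappa$ is onto on $\pi_{0,0}$ for $R=H\mathbb Z$ and $B=DA$, then $A$ is cellular.*

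**Proof** Consider the spectra $A$ for which $F(A,R)$ is $R$-cellular and $F(A,R)\wedge_RF(B,R)\to F(A\wedge B,R)$ is an equivalence. They form a thick subcategory containing the spheres. By Theorem 3.4, it contains every compact spectrum with Tate motive.

For the converse, put $M=F(A,H\mathbb Z)=H\mathbb Z\wedge DA$. This is a dualizable module with dual $F(DA,H\mathbb Z)$, and $\pi_{0,0}\kappa$ is the map $[M,\operatorname{Cell}M]\to[M,M]$ on module maps. If it is onto, then $M$ is a retract of a cellular module, so $DA$ has Tate motive. Since $DA$ is compact, it is a retract of a finite cell complex by Theorem 3.4. The same is then true of its dual $A$. ∎

The linear spectra of [DI, Definition 8.9] are compact and have Tate motive. So the theorem contains [DI, Theorems 8.6 and 8.12], and it removes from the latter the hypothesis that $R$ has Thom isomorphisms. The converse is modeled on Totaro's result for motives [To, §7].

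### 5.2 The finiteness obstruction

We now ask whether the retracts above are needed. The answer is an analogue of Wall's theorem [Wa].

Put $\Lambda=K^{MW}_*(k)$ and $W=W(k)$, and let $I\subset W$ be the fundamental ideal. Recall that $\Lambda[\eta^{-1}]=W[\eta^{\pm1}]$. For a graded $\Lambda$-module $P$, let $\bar P$ be the $W$-module $P/(\eta-1)P$. The image of $\Lambda_n$ in $\bar\Lambda=W$ is $I^n$, where $I^n=W$ for $n\le0$.

**Lemma 5.3** *Let $P$ be a finitely generated graded projective $\Lambda$-module. If $\det\bar P$ is trivial, then $P$ is free.*

**Proof** The ring $W$ has no nontrivial idempotents [La, Chapter VIII]. It is integral over $\mathbb Z$, hence a filtered union of noetherian rings of dimension at most one. By Serre's splitting theorem, $\bar P$ is free.

The module $P/\eta P$ is graded projective over $K^M_*(k)$, a non-negatively graded ring with $\mathbb Z$ in degree zero. It is therefore free. Lift a homogeneous basis to $e_1,\dots,e_r\in P$. By the graded Nakayama lemma, the $e_i$ become a basis after base change to the quotient $\mathbb F_2[\eta]$ of $\Lambda$ by $2$ and all symbols. Setting $\eta=1$, we see that they give a basis of $\bar P/I\bar P$. So the matrix $g$ expressing the $\bar e_i$ in a basis of $\bar P$ is square, and $\det g\in1+I$.

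There are two ways to change the $e_i$ without changing them modulo $\eta$. First, we may add to $e_i$ an element of $\eta P$ of the same degree. Since $P$ is finitely generated, there is an $N$ such that this lets us change $g$ by an arbitrary matrix over $I^N$. Second, we may multiply $e_1$ by an element of $1+\eta\Lambda_1$. This multiplies $\det g$ by an arbitrary element of $1+I$.

Use the second change to arrange that $\det g\equiv1$ modulo $I^N$. The ring $W/I^N$ is local, so its special linear groups are generated by elementary matrices. Hence $g$ is congruent modulo $I^N$ to an element of $SL_r(W)$, and the first change makes $g$ invertible.

The $e_i$ now define a map from a free module to $P$ that is an isomorphism both modulo $\eta$ and after inverting $\eta$. Its cokernel is finitely generated, $\eta$-divisible and killed by a power of $\eta$, so it is zero. The kernel is then a direct summand, and it vanishes for the same reason. ∎

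**Theorem 5.4** *Each compact cellular spectrum $E$ has an invariant $o(E)\in\operatorname{Pic}W(k)$ that is trivial if and only if $E$ is a finite cell complex. Every element of $\operatorname{Pic}W(k)$ occurs.*

**Proof** Let $\mathcal C$ be the category of compact cellular spectra. It is generated as a thick subcategory by the $S^{q,q}$, and $[S^{q,q},\Sigma^iS^{r,r}]=0$ for $i>0$. By Bondarko's theorem [Bo1, §§4.3, 5.2, 5.3], $K_0(\mathcal C)$ is then the Grothendieck group of the additive category of retracts of finite wedges of the $S^{q,q}$. This is the category of finitely generated graded projective $\Lambda$-modules.

Define $o\colon K_0(\mathcal C)\to\operatorname{Pic}W$ by $o(P)=\det\bar P$. Every class has the form $[P]-[P']$ with $P'$ free. So, by Lemma 5.3, the kernel of $o$ is the subgroup generated by the spheres.

The finite cell complexes form a dense triangulated subcategory of $\mathcal C$. By Thomason's theorem [Th, Theorem 2.1], an object lies in it exactly when its class lies in that subgroup.

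Finally, $\Lambda_0=GW(k)=\mathbb Z\times_{\mathbb F_2}W$. By Milnor patching, every invertible $W$-module comes from an invertible $\Lambda_0$-module. Extending scalars to $\Lambda$ shows that $o$ is onto. ∎

**Example 5.5** If $k$ is non-real, then $W$ is local and $\operatorname{Pic}W=0$. If $k$ is real closed or a number field, with $r\geq 1$ orderings, then $W$ modulo its nilradical is $\mathbb Z^r\times_{\mathbb F_2^r}\mathbb F_2$. As $\mathbb F_2^r$ has only one unit, patching gives $\operatorname{Pic}W=0$ again. Over all these fields, *every compact spectrum with Tate motive is a finite cell complex*.

For $k=\mathbb R((x))((y))((z))$, Springer's theorem gives $W=\mathbb Z[\Gamma]$ with $\Gamma=(\mathbb Z/2)^3$. The kernel of the augmentation modulo $3$ is an invertible ideal (a Swan module). Suppose it had a generator $w=\sum w_\gamma\gamma$. The product of the eight integers $\chi(w)$, over the characters $\chi$ of $\Gamma$, would be $\pm3$. Then $8\sum w_\gamma^2=\sum\chi(w)^2=16$, which forces every $\chi(w)$ to be even, a contradiction. So over this field some compact cellular spectrum is not a finite cell complex.

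## 6 Non-cellular objects with Tate motive

**Example 6.1** We show that each hypothesis of Theorem 3.4(b) is needed. In each case $k$ contains $\mathbb F_3$, and $L=k\otimes\mathbb F_{27}$ is a field. Let $A$ be the cofiber of the map $S\to(\operatorname{Spec}L)_+$ dual to the projection. After smashing with a spectrum $E$, this map induces the restriction $\pi_{*,*}E\to\pi_{*,*}E_L$. Note that $A_L\simeq S\vee S$. Each spectrum $Y$ below has $H\mathbb Z\wedge Y=0$ and is not cellular.

*Effectivity.* Take $k=\mathbb F_3$ and $Y=A[\eta^{-1}]$, so that $Y\ge0$. The fields $k$ and $L$ have the same square classes, so $W(k)\to W(L)$ is onto. Hence $\underline\pi_0Y$ has no nonzero sections over $k$. It has some over $L$, so $Y$ is not cellular by Lemma 2.7.

*Finite 2-dimension.* Take $k=\bigcup_n\mathbb F_3((t_1))\cdots((t_n))$. Let $Y$ be the colimit of $A\to A\to\cdots$, where the $i$th map is $\eta[t_i]=\langle t_i\rangle-1$. Then $Y$ is effective and $\ge0$. Again $W(k)\to W(L)$ is onto. So every section of $\underline\pi_0A$ over $k$ is killed by a power of $\eta$, and $\underline\pi_0Y$ has no nonzero sections over $k$. It has some over $L$, because the finite products $\prod(\langle t_i\rangle-1)$ are nonzero in $W(L)$ by Springer's theorem. Lemma 2.7 applies as before.

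*Boundedness.* Take $k=\mathbb F_3$ and $Y=A\wedge KU/2$, where topological $K$-theory is regarded as a constant motivic spectrum. Then $Y$ is effective. Its motive vanishes because $KU/2$ has no integral homology. By Quillen's computation [Q], the spectrum $B=A\wedge KGL/2$ has $\pi_{*,*}B=0$, and so does its smash product with any cellular spectrum.

If $Y$ were cellular, then both $Y\wedge KGL/2=B\wedge KU/2$ and $A\wedge Y\wedge KGL/2=B\wedge Y$ would have $\pi_{*,*}=0$. So would $(Y\wedge KGL/2)_L$. But in weight zero its homotopy consists of two copies of $\pi_*(KU/2\wedge K(L)/2)$, which is nonzero by [Q].

For spectra that are bounded below, the failure is always $\eta$-periodic.

**Proposition 6.2** *Over any field, a bounded below spectrum $E$ has Tate motive if and only if $E/\eta$ is cellular.*

**Proof** The module $H\mathbb Z\wedge E$ is a retract of $H\mathbb Z\wedge E/\eta$, which gives one implication. Suppose that $E$ has Tate motive, and let $N$ be the cofiber of $\operatorname{Cell}(E)\to E$. It is bounded below by Lemma 2.7. The spectrum $N/\eta$ has Tate motive and $\pi_{*,*}=0$. If it were nonzero, its lowest nonzero homotopy module $F$ would satisfy $F=\eta F$ by Lemma 2.8. This is impossible, since $\eta^2F=0$. Hence $E/\eta\simeq\operatorname{Cell}(E)/\eta$. ∎

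**Proposition 6.3** *The torus $T=\mathbb G_m\times\mathbb G_m$ is not unstably cellular over any field.*

**Proof** We may take the identity as basepoint. Let $T'(U)\subset T(U)$ consist of the maps that are not dominant on any component of $U$. Both $T'$ and $T$ are $\mathbb A^1$-invariant Nisnevich sheaves of sets, so motivic mapping spaces into them are just sets of maps.

Every pointed map $S^{p,q}\to T$ lands in $T'$. For $p>q$ it is constant. For $p=q\le1$ its source has dimension at most one. For $p=q\ge2$ it comes from a homomorphism $\mathbb G_m^q\to T$ that is trivial on each factor, so it is constant.

Therefore $\operatorname{Map}_*(X,T')=\operatorname{Map}_*(X,T)$ for every unstably cellular $X$. The identity of $T$ does not land in $T'$. ∎

## 7 A vanishing theorem for homotopy modules

This section proves the result used in Section 3. It depends only on §2.1 and Definitions 2.4 and 2.5.

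**Theorem 7.1** *Suppose that $c=c(k)$ is finite. Let $F$ be a homotopy module that is generated in degree zero and killed by $2$ and $\rho$. Then $F_n(K)=0$ for every function field $K$ and every $n>c+\operatorname{trdeg}_kK$.*

Over perfect fields, results of this kind are proved using transfers [Le, B1]. We instead define a candidate submodule of $F$ by a vanishing condition, and check that it is a homotopy module. The check follows the pattern of Rost's theory of cycle modules [Ro], with a reciprocity argument in place of transfers.

**Lemma 7.2** *If $m>c(K)$, then $K^{MW}_m(K)$ lies in the ideal generated by $2$ and $\rho$.*

**Proof** This ideal is also generated by $h$ and $\rho$. The ring $K^{MW}_*(K)/h$ is $\bigoplus_mI^m(K)$, by [M2] and, in characteristic 2, [Ca]. So we must show that $I^m(K)=2I^{m-1}(K)$.

In characteristic 2, an $m$-fold Pfister form has dimension greater than $[K:K^2]$. It is thus isotropic, hence metabolic, and $I^m(K)=0$.

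In other characteristics, the Milnor conjecture [OVV] and the Arason–Pfister theorem give $I^m(K(\sqrt{-1}))=0$. An anisotropic $m$-fold Pfister form that becomes hyperbolic over $K(\sqrt{-1})$ is the product of $\langle1,1\rangle$ and an $(m-1)$-fold Pfister form [La, Chapters VII and X]. ∎

### 7.3 Cousin complexes

For a point $u$ of codimension $i$ in a smooth scheme $U$, put $C_u(n)=H^i_u(U,F_n)$.

The other local cohomology groups at $u$ vanish. Indeed, the Bloch–Ogus–Gabber theorem [CHK] says that the $q$th row of the coniveau spectral sequence resolves the Zariski sheafification of $H^q(-,F_n)$. (The presentation lemma on which it rests is proved for finite fields in [HK].) For $q\ne0$ the first term of that row is zero, so the row is exact. Taking stalks at $u$ proves the claim by induction on the codimension.

Thus $H^*(U,F_n)$ is computed by the Cousin complex, with terms
$$C^i(U,n)=\bigoplus_{\operatorname{codim}u=i}C_u(n).$$
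We write $\partial_w$ for the component of the differential at $w$, and omit $n$ when it is clear. Pullback along a smooth map is a chain map. So is multiplication $[a]\colon C^*(U,n)\to C^*(U,n+1)$ for a unit $a$ on $U$. Symbols commute up to the invertible element $\epsilon=-\langle-1\rangle$, and $[a^{-1}]=\epsilon[a]$. Such factors and signs play no role, and we suppress them.

Let $p\colon U\times\mathbb A^1\to U$ be the projection, and $t$ the coordinate on $\mathbb A^1$. We use three facts.

**(C1)** An étale map taking $v$ to $u$, with trivial residue field extension, induces an isomorphism $C_u\cong C_v$.

**(C2)** Let $\xi$ be the generic point of the fiber $\mathbb A^1_u$, and let $w$ run over its closed points. Then the sequence
$$0\to C_u\xrightarrow{p^*}C_\xi\xrightarrow{\partial}\bigoplus_wC_w\to0$$
is exact. This follows from homotopy invariance with supports and the vanishing above.

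**(C3)** Let $Y\subset V$ be a smooth divisor with equation $s$ in a smooth scheme, and let $Z\subset V$ be closed. Homotopy purity gives
$$H^j_{Z\cap Y}(Y,F_n)\cong H^{j+1}_{Z\cap Y}(V,F_{n+1}).$$
This is multiplication by the Thom class $\partial[s]$, and it is compatible with products by classes on $V$. So for $x\in H^j_Z(V,F_n)$, it takes $x|_Y$ to $\partial([s]x)$. Also, if $a$ is a unit on $V$ with $a|_Y=1$, then $[a]$ acts as zero on the right-hand side.

By (C3), the formula $\tau(y)=\partial_{(u,0)}([t]\,p^*y)$ defines an isomorphism
$$\tau\colon C_u(n)\to C_{(u,0)}(n+1).$$
These maps identify $C^*(U,n)$, up to a shift, with the part of $C^*(U\times\mathbb A^1,n+1)$ supported on $U\times0$.

**Definition 7.4** A *test* for $(U,n)$ consists of a smooth map $f\colon U'\to U$ with $U'$ connected, and a product $\alpha=[a_1]\cdots[a_m]$ of $m\ge0$ symbols of units on $U'$, such that
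$$n+m>c+\dim U'.$$
An element $y\in C^i(U,n)$ is *small* if $\alpha f^*y=0$ for every test. The small elements form subgroups $D^i(U,n)\subset C^i(U,n)$ and $D_u(n)\subset C_u(n)$.

**Lemma 7.5** *The groups $D^*(U,n)$ form a subcomplex, preserved by smooth pullback and by multiplication by symbols of units, and $D^i(U,n)=\bigoplus_uD_u(n)$. The isomorphisms (C1) and $\tau$ restrict to isomorphisms on small elements.*

**Proof** Tests are chain maps, and they send components at distinct points to components at distinct points. Composing a test with a smooth pullback, or with multiplication by a symbol, gives another test. This proves the first sentence. It also shows that (C1) and $\tau$ preserve small elements.

Suppose that $y\in C_u$ becomes small at $v$, as in (C1). Pull a given test $U'\to U$ back along the étale map. Every point of $U'$ over $u$ has a lift over $v$ with the same residue field. So the test kills $y$, by (C1).

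Finally, a test $(f,\alpha)$ for $(U,n)$ gives a test $(f\times1,\alpha)$ for $(U\times\mathbb A^1,n+1)$. If $\tau y$ is small, then $\tau(\alpha f^*y)=0$, so $\alpha f^*y=0$. ∎

The next lemma is the main step.

**Lemma 7.6** *The sequence $0\to D_u\to D_\xi\to\bigoplus_wD_w\to0$ is exact.*

**Proof** If $p^*y$ is small, then so is $\tau y$, and hence so is $y$. By (C2), only surjectivity remains.

We first define the *value* of an element $x\in C_\xi$ at a section. Localize $U$ at $u$, and let $g$ be a section of $\mathbb P^1$ over it with $\partial_{g(u)}x=0$. Then $x$ extends uniquely to a class, supported on the closed fiber, on the local scheme at $g(u)$. Let $x(g)\in C_u$ be its pullback along $g$. If $s$ is a local equation for the section, (C3) gives
$$x(g)=0\quad\Longleftrightarrow\quad\partial_{g(u)}([s]x)=0.\tag{$*$}$$

Now let $z\in D_w(n)$. After a translation we may assume that $w\ne(u,0)$. By (C2) there is an $x\in C_\xi(n)$ with $\partial x=z$. Subtracting $p^*(x(0))$, we arrange that $x(0)=0$. We claim that $x$ is small.

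Take a test, given by a smooth map $(f,g)\colon U'\to U\times\mathbb A^1$ and a symbol $\alpha$. Let $u'$ be a generic point of the fiber over $\xi$. Then $f$ is smooth, and $u'$ is a generic point of its fiber over $u$. Localize $U'$ at $u'$, and put
$$x'=\alpha\,(f\times1)^*x\in C_{\xi'},$$
where $\xi'$ is the generic point of $\mathbb A^1_{u'}$. The boundary of $x'$ on $\mathbb A^1_{u'}$ is $\alpha(f\times1)^*z$. The sections $0$ and $g$ miss its support, since they lie over $(u,0)$ and $\xi$. We have $x'(0)=0$, while $x'(g)$ is the component of $\alpha(f,g)^*x$ at $u'$. So we must show that $x'(g)=0$.

The function $g$ is a unit at $u'$. Hence $s=(t-g)/t$ is a coordinate on the projective line. It has its zero along $g$ and its pole along $t=0$, and it equals $1$ along $t=\infty$. We compute the boundary of $[s]x'$ at the closed points of $\mathbb P^1_{u'}$ other than $g(u')$.

- At $t=0$ it vanishes by $(*)$, since $x'(0)=0$ and $s^{-1}$ is a local equation there.
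- At $t=\infty$ it is $[s]\partial_\infty x'$, which vanishes by the last part of (C3).
- At any other point it is a component of $[s]\alpha(f\times1)^*z$. Compared with the given test, this uses one more unit, on a scheme of dimension one larger. It is therefore a test applied to $z$, and it vanishes.

The complement of the section $g$ is an affine line. By (C2), the element $[s]x'$ is pulled back from $C_{u'}$. So its boundary at $g(u')$ vanishes as well, and $(*)$ gives $x'(g)=0$. ∎

**Lemma 7.7** *The map $p^*\colon D^*(U,n)\to D^*(U\times\mathbb A^1,n)$ is a quasi-isomorphism. The complex $D^*(-,n)$ is Zariski locally exact in positive degrees.*

**Proof** Filter both complexes by the codimension of the image of a point in $U$. On the graded pieces, $p^*$ is a quasi-isomorphism by Lemma 7.6.

Let $z$ be a cycle of positive degree, and let $Z$ be the closure of its support. We use Gabber's presentation lemma [CHK, Theorem 3.1.1], [HK]. After shrinking $U$ around a given closed point of $Z$, there is an étale map $\varphi\colon U\to V\times\mathbb A^1$, with $V$ smooth, such that $Z=\varphi^{-1}\varphi(Z)$ maps isomorphically onto a closed subscheme that is finite over $V$. By Lemma 7.5, we have $z=\varphi^*z'$ for a small cycle $z'$ supported on $\varphi(Z)$.

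Define a chain map $\sigma$ on $D^*(V\times\mathbb A^1,n)$ as follows: restrict to $V\times\mathbb G_m$, multiply by $[t^{-1}]$, and take the part of the boundary supported on $V\times\infty\subset V\times\mathbb P^1$. The composite $\sigma p^*$ is the isomorphism $\tau$ for the coordinate $t^{-1}$. Hence $\sigma$ is a quasi-isomorphism.

Since $\varphi(Z)$ is finite over $V$, it is closed in $V\times\mathbb P^1$. Thus $\sigma z'=0$, and so $z'$ and $z$ are boundaries. ∎

Let $G_n(U)=H^0D^*(U,n)$ be the group of small elements of $F_n(U)$.

**Lemma 7.8** *The groups $G_n(U)$ are preserved by pullback along all maps of smooth schemes.*

**Proof** Smallness can be checked at generic points, and it is preserved by smooth pullback. Factoring a map through its graph, we reduce to the inclusion of a smooth divisor $Y\subset U$ with equation $s$.

Let $y\in G_n(U)$, and let $(Y'\to Y,\alpha)$ be a test. After shrinking $Y'$, we can lift it to a smooth map $f\colon U'\to U$ with $U'$ connected and $f^{-1}Y=Y'$, and lift the units in $\alpha$ to $U'$. Since $\dim U'=\dim Y'+1$, the symbol $[s]\alpha$ defines a test on $U'-Y'$. Thus $[s]\alpha f^*y=0$. By (C3), the restriction of $\alpha f^*y$ to $Y'$ is zero. ∎

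**Proof of Theorem 7.1** By Lemmas 7.5 and 7.8, $G_n$ is a subsheaf of $F_n$. By Lemma 7.5, the complex $D^*(-,n)$ takes elementary Nisnevich squares to homotopy pullbacks. By Lemma 7.7, it resolves $G_n$. Therefore
$$H^j(U,G_n)=H^jD^*(U,n),$$
and these groups are $\mathbb A^1$-invariant, again by Lemma 7.7. Since $\tau$ is an isomorphism on small elements, the localization sequence for $U\times0\subset U\times\mathbb A^1$ shows that multiplication by $[t]$ gives isomorphisms
$$H^j(U,G_n)\cong H^j(U\times\mathbb G_m,G_{n+1})/H^j(U,G_{n+1}).$$
So the Eilenberg–Mac Lane objects of the $G_n$ form a $\mathbb G_m$-$\Omega$-spectrum. In other words, $G$ is a homotopy submodule of $F$.

For $n=0$, a test has $m>c+\dim U'\ge c(k(U'))$. By Lemma 7.2, its symbol lies in the ideal $(2,\rho)$ at the generic point of $U'$, and so it kills every section of $F_0$. Thus $G_0=F_0$. As $F$ is generated in degree zero, we conclude that $G=F$.

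If $U$ is connected and $n>c+\dim U$, then the identity of $U$ with the empty symbol is a test. Hence $F_n(U)=G_n(U)=0$. Passing to the generic point proves the theorem. ∎
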